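\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\let\eps\varepsilon

\title{Uniform chain decompositions, one level at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M=\binom{n}{\lfloor n/2\rfloor}$ and $s=2^n/M$. Sudakov, Tomon and Wagner proved an asymptotic form of a conjecture of F\"uredi: the Boolean lattice $2^{[n]}$ has a partition into $M$ chains, almost all of size $(1+o(1))s$. We give a short, elementary proof of their theorem, with better error terms. Our chains differ in size from $s$ by $O(n^{1/4})$ on average. They are grown outwards from the middle level, and each new level is attached by randomly rounding an explicit fractional matching.
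\end{abstract}

\maketitle

\section{Introduction}

Write $[n]=\{1,\dots,n\}$. The subsets of $[n]$, ordered by inclusion, form the \emph{Boolean lattice} $2^{[n]}$, and a subfamily that is totally ordered is called a \emph{chain}. By the theorems of Sperner~\cite{S28} and Dilworth~\cite{D50}, the least number of chains needed to partition $2^{[n]}$ is $M=\binom{n}{\lfloor n/2\rfloor}$. A partition with this many chains has average chain size
$$s=\frac{2^n}{M}=\left(\sqrt{\frac{\pi}{2}}+o(1)\right)\sqrt n.$$

The classical example is the symmetric chain decomposition of de Bruijn, Tengbergen and Kruyswijk~\cite{BTK51}, whose chain sizes are spread over the whole range up to $n+1$. In 1985, F\"uredi proposed that the sizes can instead be made as equal as divisibility allows.

\begin{conjecture}[F\"uredi~\cite{F85}]\label{conj:furedi}
For every $n$, some partition of $2^{[n]}$ into $M$ chains uses only the sizes $\lfloor s\rfloor$ and $\lceil s\rceil$.
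\end{conjecture}

Hsu, Logan, Shahriari and Towse~\cite{HLST02,HLST03} found partitions into $M$ chains with all sizes between about $\frac12\sqrt n$ and $O(\sqrt{n\log n})$, and Tomon~\cite{T15,T16} brought all sizes within a constant factor of $s$. The asymptotically correct size was first reached, for almost all chains, by Sudakov, Tomon and Wagner.

\begin{theorem}[Sudakov, Tomon and Wagner~\cite{STW22}]\label{thm:STW}
There is a partition of $2^{[n]}$ into $M$ chains in which the chains of size $s(1+O(n^{-1/16}))$ make up a proportion at least $1-n^{-1/8+o(1)}$ of all chains.
\end{theorem}

Their proof, the only one we are aware of, cuts the outer levels into random pieces and attaches these to the central levels. It relies on a weighted container lemma, on a numerically verified inequality about the positions of the pieces, and on a separate treatment of several kinds of leftover sets. Here we give a direct argument which needs none of these, and which proves somewhat more.

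\begin{theorem}\label{thm:main}
There is a partition $\mathcal C$ of $2^{[n]}$ into $M$ chains such that
$$\frac1M\sum_{C\in\mathcal C}\big||C|-s\big|\le 2\sqrt s+\frac{6s^2}{n}=O(n^{1/4}).$$
\end{theorem}

\begin{corollary}\label{cor:main}
Let $\mathcal C$ be as in Theorem~\ref{thm:main} and let $0<\eps\le1$. The chains $C\in\mathcal C$ with $\big||C|-s\big|>\eps s$ form an $O(\eps^{-1}n^{-1/4})$ proportion of $\mathcal C$, and they cover an $O(\eps^{-1}n^{-1/4})$ proportion of $2^{[n]}$. The implied constants are absolute.
\end{corollary}

The choice $\eps=n^{-1/16}$ gives Theorem~\ref{thm:STW}, with $O(n^{-3/16})$ in place of $n^{-1/8+o(1)}$. It also gives the covering statement that accompanies that theorem in~\cite{STW22}.

As in~\cite{STW22}, we treat the two halves of the lattice separately and join them in the middle. Building chains from matchings, level by level, is a classical idea; in particular, Tomon~\cite{T24} used fractional matchings in this way to count symmetric chain decompositions. Our one tool is the dependent rounding of Gandhi, Khuller, Parthasarathy and Srinivasan~\cite{GKPS06}, and we include a proof of the case we use.

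Section~\ref{sect:proof} contains the complete proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. In Section~\ref{sect:application} we recover the main application given in~\cite{STW22}, and Section~\ref{sect:remarks} closes with some remarks.

\section{Decomposition into chains of nearly equal size}\label{sect:proof}

\subsection{Preliminaries}

Let $A_i$ be the family of $i$-element subsets of $[n]$, the $i$-th \emph{level}, and put $p_i=|A_i|/M$, so that $0<p_i\le1$. A real function defined on a subfamily of $2^{[n]}$ is taken to be zero elsewhere. We write $\|f\|=\sum_x|f(x)|$, and $\one_F$ denotes the indicator function of $F$.

Consider a bipartite graph with vertex classes $X$ and $Y$. A \emph{fractional matching onto $Y$} is a nonnegative weighting $w$ of the edges with total weight exactly $1$ at each $y\in Y$ and at most $1$ at each $x\in X$. We call the total weight at $x\in X$ its \emph{load} and denote it by $r(x)$.

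The following claim and its proof are a special case of dependent rounding~\cite{GKPS06}, which builds on the pipage rounding of Ageev and Sviridenko~\cite{AS04}; see also~\cite{CVZ09}.

\begin{claim}\label{claim:rounding}
Given a fractional matching $w$ onto $Y$, there is a random matching covering $Y$ such that the set $S$ of matched vertices of $X$ satisfies
$$\mathbb P(x\in S)=r(x)\qquad\text{and}\qquad \mathbb P(x,x'\in S)\le r(x)r(x')$$
for all $x\in X$ and all $x'\in X\setminus\{x\}$.
\end{claim}

\begin{proof}
Let $F$ be the graph formed by the edges of weight strictly between $0$ and $1$. We use induction on the number of edges of $F$. If there are none, take the edges of weight $1$. Otherwise $F$ contains a cycle, or a path joining two leaves of $F$. No vertex of $Y$ is a leaf of $F$, so this cycle or path has even length. Let $\chi$ be alternately $+1$ and $-1$ on its edges, and $0$ on all other edges.

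Take the largest $\alpha,\beta>0$ for which $w+\alpha\chi$ and $w-\beta\chi$ have values in $[0,1]$. Let $t\in\{\alpha,-\beta\}$ be random with $\E t=0$, and put $w'=w+t\chi$. Then $w'$ has fewer non-integral weights than $w$. The total weight changes at no vertex, except at the two ends $u,v\in X$ of the path, if we chose a path. There the loads become $r(u)+t$ and $r(v)-t$. Each of $u,v$ lies on just one edge of nonzero $w$-weight, so these loads are still at most $1$.

Thus $w'$ is a fractional matching onto $Y$. Its loads satisfy $\E r'(x)=r(x)$ and $\E[r'(x)r'(x')]\le r(x)r(x')$ for $x\neq x'$. Indeed, the latter is an equality unless $\{x,x'\}=\{u,v\}$, when the left side is $r(u)r(v)-\E t^2$. Now apply the induction hypothesis to $w'$ and average over $t$.
\end{proof}

\subsection{Overview of the proof}

We start with the $M$ sets of a middle level, viewed as one-element chains, and add the higher levels in turn. Adding $A_i$ extends a $p_i$ proportion of the chains. We aim to extend \emph{every} chain with probability close to $p_i$, whatever its history. The size of a chain then behaves like a sum of independent Bernoulli variables with total mean $O(\sqrt n)$, so it fluctuates by $O(n^{1/4})$.

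This aim can be met if the current maximal elements of the chains are evenly spread below $A_i$. We measure their unevenness by a single number. This number can grow only through rounding errors, and these are small because they are averaged over at least two levels. The construction always has exactly $M$ chains and leaves no set uncovered, so nothing has to be repaired at the end.

\subsection{Setting up}

Fix $m\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$, let $B=A_m\cup\dots\cup A_n$, and let
$$k=\frac{|B|}{M}=1+\sum_{i=m+1}^n p_i.$$
Note that every $i>m$ satisfies $i\ge(n+1)/2$, and hence $|A_i|\le|A_{i-1}|$.

For $|x|\le i$, let $d_i(x)$ be the number of sets in $A_i$ containing $x$. If $f$ is supported on sets of size at most $i$, define the function $U_if$ on $A_i$ by
$$U_if(y)=\sum_{x\subseteq y}\frac{f(x)}{d_i(x)}.$$
In words, $U_i$ shares the mass at $x$ equally among the $i$-element supersets of $x$. We have
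\begin{equation}\label{eq:U}
\|U_if\|\le\|f\|,\qquad U_{i+1}U_if=U_{i+1}f,\qquad U_{i+1}\big(p_i^{-1}\one_{A_i}\big)=p_{i+1}^{-1}\one_{A_{i+1}}.
\end{equation}
The first statement is the triangle inequality. The other two hold by symmetry, since total mass is preserved; in the last one, each side is a mass of $M$ spread uniformly over $A_{i+1}$.

Begin with the chains $\{v\}$ for $v\in A_m$, and perform steps $i=m+1,\dots,n$. Let $T_i$ be the set of maximal elements of the $M$ chains just before step $i$. In step $i$ we choose a matching that covers $A_i$ in the bipartite inclusion graph between $T_i$ and $A_i$, and add each $y\in A_i$ to the chain of its partner. If $S_i\subseteq T_i$ is the set of partners, then
$$T_{i+1}=(T_i\setminus S_i)\cup A_i.$$
In particular, we always have $A_{i-1}\subseteq T_i\subseteq A_m\cup\dots\cup A_{i-1}$. The \emph{discrepancy} before step $i$ is $\|h_i\|$, where
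$$h_i=U_i\one_{T_i}-p_i^{-1}\one_{A_i}.$$
As $T_{m+1}=A_m$ and $p_m=1$, we have $h_{m+1}=0$ by~\eqref{eq:U}.

\subsection{Matchings}

The next lemma shows that step $i$ can always be carried out, and that it treats the chains almost equally when the discrepancy is small.

\begin{lemma}\label{lemma:matching}
The inclusion graph between $T_i$ and $A_i$ has a fractional matching onto $A_i$ whose load function $r_i$ satisfies $\|r_i-p_i\one_{T_i}\|\le p_i\|h_i\|$.
\end{lemma}

\begin{proof}
First give each edge $xy$, where $x\in T_i$ and $y\in A_i$, the weight $p_i/d_i(x)$. Then the total weight at $x$ is $p_i$, and the total weight at $y$ is $\sigma(y)=1+p_ih_i(y)$. Now correct the weights at each $y\in A_i$ as follows.
\begin{itemize}
\item If $\sigma(y)\ge1$, divide all weights at $y$ by $\sigma(y)$.
\item If $\sigma(y)<1$, add $(1-\sigma(y))/i$ to each of the $i$ edges from $y$ to $A_{i-1}\subseteq T_i$.
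\end{itemize}
The total weight at $y$ becomes $1$, and the absolute changes on its edges add up to $|\sigma(y)-1|=p_i|h_i(y)|$. Summing over $y$ gives the stated bound.

We must still check that no load exceeds $1$. If $x\in T_i\setminus A_{i-1}$, then no weight at $x$ was raised, so $r_i(x)\le p_i\le1$. At each $y$, the $i$ edges to $A_{i-1}$ have equal weights, so each has weight at most $1/i$. Hence $r_i(x)\le(n-i+1)/i\le1$ for $x\in A_{i-1}$.
\end{proof}

In step $i$ we use the random matching obtained by applying Claim~\ref{claim:rounding} to this fractional matching. This completes the definition of the process, whose outcome is a partition of $B$ into $M$ chains. Write $\E_i$ for expectation conditional on the steps before step $i$; these steps determine $T_i$, $h_i$ and $r_i$.

\subsection{Discrepancy}

\begin{lemma}\label{lemma:discrepancy}
For $m<i\le n$ we have $\E\|h_i\|\le 3|B|/n$.
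\end{lemma}

\begin{proof}
Since $h_{m+1}=0$, it suffices to show that $\E\|h_{i+1}\|\le\E\|h_i\|+3|A_{i-1}|/n$ for $m<i<n$. Write
$$\one_{T_{i+1}}=\big((1-p_i)\one_{T_i}+\one_{A_i}\big)+\big(p_i\one_{T_i}-r_i\big)+\big(r_i-\one_{S_i}\big).$$
The operator $U_i$ maps the first bracket to $(1-p_i)h_i+p_i^{-1}\one_{A_i}$. Therefore, applying $U_{i+1}$ and using~\eqref{eq:U}, we get
$$h_{i+1}=(1-p_i)U_{i+1}h_i+U_{i+1}\big(p_i\one_{T_i}-r_i\big)+g,\qquad\text{where } g=U_{i+1}\big(r_i-\one_{S_i}\big).$$
By~\eqref{eq:U} and Lemma~\ref{lemma:matching},
$$\|h_{i+1}\|\le(1-p_i)\|h_i\|+p_i\|h_i\|+\|g\|=\|h_i\|+\|g\|.$$

To bound $\|g\|$, condition on the steps before step $i$. By Claim~\ref{claim:rounding}, the variables $r_i(x)-\one_{S_i}(x)$ have mean zero, variance at most $r_i(x)$, and nonpositive covariances. Each $g(z)$ is a linear combination of them with nonnegative coefficients. Also, every $x\in T_i$ has size at most $i-1$, so $d_{i+1}(x)\ge\binom{n-i+1}{2}$. As the loads sum to $|A_i|$, it follows that
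$$\sum_{z\in A_{i+1}}\E_i\big[g(z)^2\big]\le\sum_{z\in A_{i+1}}\sum_{\substack{x\in T_i\\ x\subseteq z}}\frac{r_i(x)}{d_{i+1}(x)^2}=\sum_{x\in T_i}\frac{r_i(x)}{d_{i+1}(x)}\le\frac{|A_i|}{\binom{n-i+1}{2}}.$$
Counting the inclusions between $A_{i-1}$ and $A_{i+1}$ gives $|A_{i-1}|\binom{n-i+1}{2}=|A_{i+1}|\binom{i+1}{2}$. So by the Cauchy--Schwarz inequality,
$$\big(\E_i\|g\|\big)^2\le\frac{|A_{i+1}||A_i|}{\binom{n-i+1}{2}}=\frac{|A_{i-1}||A_i|}{\binom{i+1}{2}}\le\frac{8|A_{i-1}|^2}{n^2}.$$
Thus $\E\|g\|\le3|A_{i-1}|/n$, as required.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

For $v\in A_m$, let $D_v$ be the final chain containing $v$. Let $\xi_{v,i}$ be the indicator of the event that this chain is extended in step $i$, and let $\rho_{v,i}=\E_i\xi_{v,i}$. By Claim~\ref{claim:rounding}, $\rho_{v,i}=r_i(x)$, where $x\in T_i$ is the maximal element of the chain before step $i$. We have $|D_v|-k=Y_v+Z_v$, where
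$$Y_v=\sum_{i=m+1}^n(\xi_{v,i}-\rho_{v,i})\qquad\text{and}\qquad Z_v=\sum_{i=m+1}^n(\rho_{v,i}-p_i).$$

The terms of $Y_v$ are martingale differences, so they are orthogonal, and
$$\E Y_v^2=\sum_i\E\big[\rho_{v,i}(1-\rho_{v,i})\big]\le\sum_i\E\xi_{v,i}\le\E|D_v|.$$
Since $\sum_v|D_v|=kM$, the Cauchy--Schwarz inequality yields $\sum_v\E|Y_v|\le M\sqrt k$. Next, as $v$ runs through $A_m$, the maximal element of its chain before step $i$ runs through $T_i$. Hence Lemmas~\ref{lemma:matching} and~\ref{lemma:discrepancy} give
$$\sum_v\E|Z_v|\le\sum_i\E\|r_i-p_i\one_{T_i}\|\le\sum_ip_i\,\E\|h_i\|\le k\cdot\frac{3kM}{n}.$$
Adding the two estimates and using $k\le s$, we see that some outcome of the process satisfies
\begin{equation}\label{eq:half}
\frac1M\sum_{v\in A_m}\big||D_v|-k\big|\le\sqrt s+\frac{3s^2}{n}.
\end{equation}

Take such a partition $\{D_v\}$ for $m=\lfloor n/2\rfloor$. Take another for $m=\lceil n/2\rceil$, and replace every set in it by its complement. This gives a partition of $A_0\cup\dots\cup A_{\lfloor n/2\rfloor}$ into chains $D'_v$, where $D'_v$ has maximal element $v\in A_{\lfloor n/2\rfloor}$; let $k'$ be their average size. The $M$ chains $C_v=D'_v\cup D_v$ partition $2^{[n]}$, and $|C_v|=|D_v|+|D'_v|-1$. Averaging over $v$ shows that $s=k+k'-1$, so
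$$\big||C_v|-s\big|\le\big||D_v|-k\big|+\big||D'_v|-k'\big|.$$
The theorem follows by applying~\eqref{eq:half} to both halves.\hfill$\Box$

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Theorem~\ref{thm:main}, $\sum_{C}\big||C|-s\big|=O(n^{-1/4}sM)$, and $sM=2^n$. A chain $C$ with $\big||C|-s\big|>\eps s$ contributes more than $\eps s$ to this sum, which proves the first assertion. It also satisfies $|C|\le s+\big||C|-s\big|\le2\eps^{-1}\big||C|-s\big|$, which proves the second.
\end{proof}

\section{An application}\label{sect:application}

Let $e(n)$ be the fewest comparable pairs one can forbid in $2^{[n]}$ so that every family containing no forbidden pair has at most $M$ members. Answering a question of Das, Lamaison and Tran, it was shown in~\cite{STW22} that $e(n)=(\sqrt{\pi/8}+o(1))2^n\sqrt n$. The same deduction, applied to Theorem~\ref{thm:main}, gives the following form of this result.

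\begin{corollary}
We have $e(n)=2^{n-1}s+O\big(2^nn^{1/4}\sqrt{\log n}\big)$.
\end{corollary}

\begin{proof}
By Tur\'an's theorem, a graph with $2^n$ vertices and independence number at most $M$ has at least $2^{n-1}(s-1)$ edges. For the upper bound, forbid all pairs that lie in a common chain of the partition $\mathcal C$ from Theorem~\ref{thm:main}. Their number is at most
$$\frac12\sum_{C\in\mathcal C}|C|^2=2^{n-1}s+\frac12\sum_{C\in\mathcal C}(|C|-s)^2.$$
Chains of size at most $1+2\sqrt{n\log n}$ contribute $O(\sqrt{n\log n}\cdot n^{1/4}M)$ to the last sum. Any longer chain contains a set $x$ with $\big||x|-n/2\big|\ge\sqrt{n\log n}$, and by Chernoff's inequality there are at most $2^{n+1}/n^2$ such sets. So the longer chains contribute $O(2^n)$.
\end{proof}

\section{Concluding remarks}\label{sect:remarks}

Like Theorem~\ref{thm:STW}, our result allows a small proportion of exceptional chains, and it does not settle Conjecture~\ref{conj:furedi} or the more general conjecture of Griggs~\cite{G88} on prescribed chain sizes.

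The error $O(n^{1/4})$ comes entirely from the martingales $Y_v$, as the average of $\E|Z_v|$ is only $O(1)$. To do better, one could try to extend short chains with higher probability than long ones. This would require the maximal elements to be evenly spread among the chains of each given size, which Lemma~\ref{lemma:discrepancy} does not provide. It would be interesting to know whether a variant of the process achieves an average deviation of $O(1)$.

\begin{thebibliography}{99}

\bibitem{AS04} A. A. Ageev and M. I. Sviridenko, Pipage rounding: a new method of constructing algorithms with proven performance guarantee, \emph{J. Comb. Optim.} 8 (2004), 307--328.

\bibitem{BTK51} N. G. de Bruijn, C. van Ebbenhorst Tengbergen and D. Kruyswijk, On the set of divisors of a number, \emph{Nieuw Arch. Wiskunde} 23 (1951), 191--193.

\bibitem{CVZ09} C. Chekuri, J. Vondr\'ak and R. Zenklusen, Dependent randomized rounding for matroid polytopes and applications, arXiv:0909.4348 (2009).

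\bibitem{D50} R. P. Dilworth, A decomposition theorem for partially ordered sets, \emph{Ann. of Math.} 51 (1950), 161--166.

\bibitem{F85} Z. F\"uredi, Problem session, \emph{Kombinatorik geordneter Mengen}, Oberwolfach, 1985.

\bibitem{GKPS06} R. Gandhi, S. Khuller, S. Parthasarathy and A. Srinivasan, Dependent rounding and its applications to approximation algorithms, \emph{J. ACM} 53 (2006), 324--360.

\bibitem{G88} J. R. Griggs, Problems on chain partitions, \emph{Discrete Math.} 72 (1988), 157--162.

\bibitem{HLST02} T. Hsu, M. J. Logan, S. Shahriari and C. Towse, Partitioning the Boolean lattice into chains of large minimum size, \emph{J. Combin. Theory Ser. A} 97 (2002), 62--84.

\bibitem{HLST03} T. Hsu, M. J. Logan, S. Shahriari and C. Towse, Partitioning the Boolean lattice into a minimal number of chains of relatively uniform size, \emph{European J. Combin.} 24 (2003), 219--228.

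\bibitem{S28} E. Sperner, Ein Satz \"uber Untermengen einer endlichen Menge, \emph{Math. Z.} 27 (1928), 544--548.

\bibitem{STW22} B. Sudakov, I. Tomon and A. Zs. Wagner, Uniform chain decompositions and applications, \emph{Random Structures Algorithms} 60 (2022), 261--286; arXiv:1911.09533.

\bibitem{T15} I. Tomon, On a conjecture of F\"uredi, \emph{European J. Combin.} 49 (2015), 1--12.

\bibitem{T16} I. Tomon, Decompositions of the Boolean lattice into rank-symmetric chains, \emph{Electron. J. Combin.} 23(2) (2016), P2.53.

\bibitem{T24} I. Tomon, The number of symmetric chain decompositions, arXiv:2405.09322 (2024).

\end{thebibliography}

\end{document}
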